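# Testing the nonparametric AR–ARCH model at the sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hušková, Neumeyer, Niebuhr and Selk found the null limit of a characteristic-function test for independence between the innovation of a nonparametric AR(1)–ARCH(1) model and finitely many past values. They assume that the mean and variance functions have Lipschitz derivatives. We construct a bias-corrected statistic with the same limit law. It covers every order $p$, all lags simultaneously, and every Hölder smoothness $s>p/4$, without knowledge of $s$. We also prove that $p/4$ is the exact threshold: no test that has pointwise asymptotic level at smoothness $p/4$ can guarantee nontrivial power against root-$n$ alternatives.

## 1. The problem and previous results

Fix $p\ge1$. We observe $X_1,\dots,X_n$ from a strictly stationary, square-integrable process. Put $\mathcal F_j=\sigma(X_i:i\le j)$, $U_j=(X_{j-1},\dots,X_{j-p})$, and
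$$m(x)=E[X_j\mid U_j=x],\quad \sigma^2(x)=\operatorname{Var}(X_j\mid U_j=x)>0,\quad \varepsilon_j=\frac{X_j-m(U_j)}{\sigma(U_j)} .$$
The AR($p$)–ARCH($p$) model is the hypothesis
$$H_0:\ \varepsilon_j\text{ is independent of }\mathcal F_{j-1}.$$

The closest results I know of are the following.

* Hušková et al. [1] treat $p=1$ and a fixed number $k$ of lags. They obtain the null limit of a plug-in statistic when $m$, $\sigma^2$ and the stationary density have Lipschitz derivatives. Their test cannot detect dependence beyond lag $k$, and its bootstrap calibration is studied by simulation.
* Wornbard, Shen, Meunier and Gretton [2] give a debiased, bootstrap-calibrated kernel test for i.i.d. additive-noise regression, with no scale function. They require $\|\hat m-m\|_{L^2}=o_P(n^{-1/4})$. On a Hölder class in $p$ variables, this rate can be guaranteed only if $s>p/2$.
* Li, Xu and Zhou [3] give kernel residual diagnostics with a valid bootstrap for parametric time series models.

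**What is new.** Theorem 1 obtains the limit law of [1] under weaker assumptions. For $p=1$ the required smoothness falls from $2$ to anything above $1/4$. For general $p$ the threshold is half the value $p/2$ that an $n^{-1/4}$ rate condition imposes. Theorem 2 gives valid critical values, local power, and consistency against dependence at any lag. Theorem 3 shows that no test can lower the threshold.

**Borrowed ideas.** The exponent $p/4$ is familiar from quadratic functionals and variance estimation with independent data [4–7]. The idea that a rough mean can imitate extra noise comes from [6, 7]. Taylor bias correction with independent subsamples follows [5, 8], and the use of twicing kernels follows [9].

## 2. Results

### Notation and assumptions

Let $\mathcal Z$ be the disjoint union of the spaces $\mathbb R\times\mathbb R^k$, $k\ge1$. For $z=(t,u)\in\mathcal Z$ define
$$g_j(u)=e^{i\sum_\nu u_\nu X_{j-\nu}},\quad \gamma_u(x)=E[g_0(u)\mid U_0=x],\quad \bar\gamma_u=Eg_0(u),\quad \varphi(t)=Ee^{it\varepsilon_0},$$
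$$D(z)=E[e^{it\varepsilon_0}g_0(u)]-\varphi(t)\bar\gamma_u .$$

Let $W$ be a finite measure on $\mathcal Z$ with $\int t^2dW<\infty$ and $W(t\ne0,u\ne0)>0$. We regard the complex-valued space $\mathbb H=L^2(W)$ as a real Hilbert space. If $W$ has a positive density on every component, then $\|D\|=0$ is equivalent to $H_0$.

Let $k_n=p+\lceil\log n\rceil$. Let $\mathcal Z_n$ consist of the $(t,u)$ for which $|t|$, $\max_\nu|u_\nu|$ and the length of $u$ are all at most $k_n$.

As in [1], choose $a_n\to\infty$ and put $I_n=[-a_n,a_n]^p$. "Polylog" means $O((\log n)^C)$ for some $C$. We write $C^s$ for the Hölder norm. For integer $s\ge1$ it requires Lipschitz derivatives of order $s-1$, and $C^0$ is the supremum norm. The strong mixing and absolute regularity coefficients of $(X_j)$ are $\alpha(k)$ and $\beta(k)$.

**(M)** $\alpha(k)=O(k^{-2})$.

**(D)** $U_0$ has a density $f$, and $(U_0,U_k)$ has a density $f_k$ for $k\ge p$. Both $\sup_{k\ge p}\sup_{I_n^2}f_k$ and $\sup_{I_n}(1/f+1/\sigma^2)$ are polylog.

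**(S$_s$)** The $C^s(I_n)$ norms of $f,m,\sigma^2$ are polylog.

**(G$_d$)** $\sup_{(t,u)\in\mathcal Z_n}\|\gamma_u\|_{C^d(I_n)}$ is polylog.

Condition (G$_0$) always holds. Under (D), the volume of $I_n$ is polylog.

### The statistic

Set
$$L=e^{(\log n)^{1/4}},\qquad \ell=e^{(\log n)^{1/2}},\qquad h=(\ell/n)^{1/p},\qquad h_0=h^{2/3}.$$
Let $\kappa$ be a bounded, even, compactly supported function on $\mathbb R^p$ with integral one and vanishing moments of degrees $1,\dots,p$. Put $K=2\kappa-\kappa*\kappa$ and $K_b=b^{-p}K(\cdot/b)$.

Let $w(x)=w_0(x/a_n)$, where $w_0$ is smooth, takes values in $[0,1]$, equals one near $0$, and is supported in $[-\frac12,\frac12]^p$.

Split the sample into six consecutive stretches of length $\lfloor n/6\rfloor$. Let $J_r$ be the last $N=\lfloor n/6\rfloor-\lceil\sqrt n\rceil$ indices of stretch $r$, with $r$ taken modulo 6. Write $\mathbb P_r$ for the average over $j\in J_r$. Define
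$$V(y)=\begin{pmatrix}1&y\\y&y^2\end{pmatrix},\quad \theta(x)=f(x)E[V(X_0)\mid U_0=x],\quad \hat\theta_{r,b}(x)=\mathbb P_r[K_b(x-U)V(X)].$$

Let $\Theta_n$ be the convex set of symmetric $2\times2$ matrices with eigenvalues in $[1/L,L]$. For $\vartheta\in\Theta_n$ put
$$F(y,\vartheta)=\exp\Big(it\,\frac{y\vartheta_{11}-\vartheta_{12}}{\sqrt{\det\vartheta}}\Big).$$
Thus $F(X_j,\theta(U_j))=e^{it\varepsilon_j}$. Primes on $F$ denote derivatives in $\vartheta$.

For each $r$, take the entrywise median of $\hat\theta_{r+3,h_0},\hat\theta_{r+4,h_0},\hat\theta_{r+5,h_0}$. Let the pilot $\tilde\theta$ be its projection onto $\Theta_n$ in Frobenius norm, and put $\Delta_i=\hat\theta_{r+i,h}-\tilde\theta$ for $i=1,2$. For $j\in J_r$, with these functions evaluated at $U_j$, let
$$\hat F_j=F(X_j,\tilde\theta)+\tfrac12F'(X_j,\tilde\theta)[\Delta_1+\Delta_2]+\tfrac12F''(X_j,\tilde\theta)[\Delta_1,\Delta_2].\tag{1}$$
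Finally, with $0/0=0$,
$$\hat D_r=\mathbb P_r[w\hat Fg]-\frac{\mathbb P_r[w\hat F]\,\mathbb P_r[wg]}{\mathbb P_r[w]},\qquad \hat D=\frac{1_{\mathcal Z_n}}6\sum_{r=1}^6\hat D_r,\qquad T_n=n\|\hat D\|^2,$$
where $w$ stands for $w(U_j)$.

### The null limit

Put $\psi_t(e)=it\varphi(t)e+\frac t2\varphi'(t)(e^2-1)$ and
$$\eta_j(t,u)=(e^{it\varepsilon_j}-\varphi(t))(g_j(u)-\bar\gamma_u)-\psi_t(\varepsilon_j)(\gamma_u(U_j)-\bar\gamma_u).$$

**Theorem 1.** Assume $H_0$, $E\varepsilon_0^4<\infty$, (M), (D), (S$_s$) and (G$_d$), where
$$0\le d\le s\le p,\qquad s+d>p/2 .$$
Then
$$\Big\|\sqrt n\,\hat D-n^{-1/2}\sum_{j=1}^n\eta_j\Big\|\to0\quad\text{in probability}.$$
Consequently $T_n\Rightarrow\|Z\|^2$, where $Z$ is a centred Gaussian element of $\mathbb H$ with the covariance of $\eta_0$.

The assumptions of [1, Theorem 3.1] imply ours with $p=s=1$ and $d=0$, reading their bound on joint densities as uniform in the lag. Their condition (A4) is not needed. For their symmetric weight on a single component, $\|Z\|^2=\int(\operatorname{Re}Z+\operatorname{Im}Z)^2dW$, and $\operatorname{Re}\eta_1+\operatorname{Im}\eta_1$ is their $\tilde S$. So the limit law is exactly theirs.

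### The test

Fix a level $\alpha_0\in(0,1)$. We use subsampling [10]. Compute the statistic on every run of $\lfloor\sqrt n\rfloor$ consecutive observations, with the tuning for that sample size. Reject $H_0$ if $T_n$ exceeds the empirical $(1-\alpha_0)$-quantile of these values. Let $c^*$ be the $(1-\alpha_0)$-quantile of $\|Z\|^2$.

**Theorem 2.**

(a) Under the assumptions of Theorem 1, the rejection probability tends to $\alpha_0$.

(b) Let $P$ satisfy those assumptions. Let $A_j=A(X_j,X_{j-1},\dots)$ be bounded with $E[A_j\mid\mathcal F_{j-1}]=0$. Under $dQ_n=\prod_{j=1}^n(1+n^{-1/2}A_j)\,dP$, the rejection probability tends to $\Pr(\|Z+E[A_0\eta_0]\|^2>c^*)$.

(c) Without $H_0$, assume (M), (D), (S$_s$) for some $s\in(0,p]$, and $\beta(k)\to0$. Assume also that $\sup_{x\in I_n}E[|X_0|^\lambda\mid U_0=x]$ is polylog for some $\lambda>2$. Then $T_n/n\to\|D\|^2$ in probability. If $\|D\|>0$, the rejection probability tends to one.

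The condition $\beta(k)\to0$ in (c) is not imposed in [1]. Under $H_0$ it is automatic, by Lemma 1. All results are asymptotic, and I make no finite-sample claim for the tuning above.

### The exact threshold

Let $\mathcal C^s$ be the Hölder–Zygmund space on $\mathbb R^p$. It consists of the bounded continuous functions whose differences of some fixed order greater than $s$, with step $y$, are uniformly $O(|y|^s)$. It equals $C^s$ for noninteger $s$, and it lies in $C^{s'}$ for all $s'<s$.

Let $\mathcal N_s$ be the set of stationary laws satisfying $H_0$ for which:

* $m,\sigma\in\mathcal C^s$ and $\inf\sigma>0$;
* $E\varepsilon_0^4<\infty$;
* $\varepsilon_0$ has a density $q$ with bounded derivatives of orders $0,\dots,p+1$, and $q(e)\ge C^{-1}\exp(-Ce^2)$ for some $C$.

To measure power we use one explicit family of smooth alternatives. Let $\mathcal M$ be the set of $C^\infty$ functions supported in $[0,1]^p$ with $\sup|m|<1$, and fix a nonzero $v\in\mathcal M$. For bounded $m$, let $P_m$ be the stationary law of $X_j=m(U_j)+\varepsilon_j$, where $q$ is the logistic density with variance one. Let $Q_{n,m,c}$ be the alternative of Theorem 2(b) with $P=P_m$ and
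$$A_j=c\,v(U_j)^2\,q''(\varepsilon_j)/q(\varepsilon_j).$$

Under this law the conditional characteristic function of $X_j-m(U_j)$ is $\varphi(t)(1-cn^{-1/2}v(U_j)^2t^2)$. It has real zeros exactly when $v(U_j)\ne0$, so the location–scale model fails. For a sequence of tests $\Phi=(\Phi_n)$, put
$$\operatorname{Pow}(\Phi,c)=\inf_{m\in\mathcal M}\limsup_{n\to\infty}E_{Q_{n,m,c}}\Phi_n .$$

**Theorem 3.**

(a) Take $a_n=(\log\log n)^{1/2}$, and let $W$ have a positive density on at least one component. For every $s>p/4$, every law in $\mathcal N_s$ satisfies the assumptions of Theorem 1, so our test has asymptotic level $\alpha_0$ there. For this test, $\operatorname{Pow}(\Phi,c)\to1$ as $c\to\infty$.

(b) Let $\Phi$ be any sequence of tests with $\limsup_nE_P\Phi_n\le\alpha_0$ for each fixed $P\in\mathcal N_{p/4}$. Then $\operatorname{Pow}(\Phi,c)\le\alpha_0$ for every $c>0$.

Part (b) includes the endpoint and does not assume uniform control of the level.

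## 3. Three lemmas

Write $x\lesssim y$ if $x\le L^Cy$ for large $n$, with $C$ independent of $z\in\mathcal Z_n$ and of the spatial point. This notation absorbs polylog factors. Note that $L^C\ell^{-c}\to0$ for all $C,c>0$.

In Sections 3 and 4 the assumptions of Theorem 1 hold. For large $n$,
$$h^{2s}\le h^{s+d}\le n^{-1/2}\ell^{-1}.\tag{2}$$
Also $E[(1+|X_j|)^4\mid\mathcal F_{j-1}]\lesssim1$ on $\{U_j\in I_n\}$.

**Lemma 1.** $\beta(k)\to0$.

*Proof.* Under $H_0$, $(U_j)$ is a stationary Markov chain. Let $\pi$ be its marginal law. By the Markov property, it suffices to show that the law of $(U_0,U_k)$ tends to $\pi\otimes\pi$ in total variation.

By (D), $(U_0,U_p)$ has a density $\rho$ with respect to $\pi\otimes\pi$. Put $R_k\phi(y)=E[\phi(U_0)\mid U_k=y]$. Then $(U_0,U_{p+k})$ has density $(I\otimes R_k)\rho$.

The operator $R_k$ is an $L^1(\pi)$ contraction, and $\|R_k\phi-\pi\phi\|_1\le4\|\phi\|_\infty\alpha(k-p)\to0$ for bounded $\phi$. Approximate $\rho$ in $L^1$ by finite sums of products of bounded functions. This gives $(I\otimes R_k)\rho\to\int\rho(\cdot,y)\pi(dy)=1$ in $L^1$. ∎

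Call the variables $X_j,\dots,X_{j-k_n}$, $j\in J_r$, *block $r$*. The gaps between blocks tend to infinity. By Lemma 1, the joint law of the six blocks is within $o(1)$, in total variation, of the product of their laws. To prove convergence in probability of a function of the blocks, we may therefore take them from six independent copies of the process.

Let $\mathbb P$ denote integration of $(X_j,\dots,X_{j-k_n})$ under the stationary law, with estimated functions held fixed.

**Lemma 2.** Let $Y_j=y(X_j,\dots,X_{j-k_n})$ take values in a separable Hilbert space, with $E[\|Y_j\|^2\mid\mathcal F_{j-1}]\le\rho^2$. Then
$$E\|(\mathbb P_r-\mathbb P)Y\|^2\le Ck_n\rho^2/n .$$

*Proof.* Put $\bar Y_j=E[Y_j\mid\mathcal F_{j-1}]$. The average of the martingale differences $Y_j-\bar Y_j$ has second moment at most $\rho^2/N$.

Under $H_0$, $\bar Y_j$ is a function of $X_{j-1},\dots,X_{j-k_n}$ with norm at most $\rho$. Bounded Hilbert-valued variables $Y,Y'$ satisfy
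$$|E\langle Y,Y'\rangle-\langle EY,EY'\rangle|\le C\,\alpha(\sigma(Y),\sigma(Y'))\,\|Y\|_\infty\|Y'\|_\infty$$
with an absolute constant [11]. So the lag-$i$ covariance of $\bar Y$ is at most $C\rho^2\alpha(i-k_n)$ for $i>k_n$, and at most $\rho^2$ otherwise. Sum over $i$. ∎

We will apply Lemma 2 to scalar functions $y$ that also depend on the other, independent, blocks. The Hilbert space is then $L^2$ of the law of those blocks. Thus only pointwise mean-square bounds on the estimators are needed.

**Lemma 3.** Uniformly on $\operatorname{supp}w$, for $b\in\{h,h_0\}$,
$$|K_b*\theta-\theta|\lesssim b^s,\qquad E|\hat\theta_{r,b}-K_b*\theta|^2\lesssim(nb^p)^{-1}.$$
With independent blocks, $E|\tilde\theta-\theta|^3\lesssim n^{-1/2}\ell^{-1}$.

*Proof.* The first bound follows from Taylor's formula and the vanishing moments of $K$.

For the second, $Y_j=K_b(x-U_j)V(X_j)$ has $E|Y_j|^2\lesssim b^{-p}$, which handles the martingale part. The predictable part is $K_b(x-U_j)\theta(U_j)/f(U_j)$. Its lag-$i$ covariance is $\lesssim b^{-p}$ for $i\le2p$. For $i>2p$ it is $\lesssim\min(1,b^{-2p}i^{-2})$, by (D) and (M). These bounds sum to $\lesssim b^{-p}$.

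Each entry of $\hat\theta_{r,h_0}-\theta$ therefore has root mean square at most some $\rho\lesssim(nh_0^p)^{-1/2}+h_0^s$. The median of three independent such errors exceeds $y$ in absolute value only if two of them do. This has probability at most $3\rho^4/y^4$. So the third absolute moment of the median is at most
$$C\rho^3\lesssim n^{-3/2}h^{-p}+h^{2s}\lesssim n^{-1/2}\ell^{-1}.$$
Since $\det\theta=f^2\sigma^2$, the eigenvalues of $\theta$ on $I_n$ eventually lie in $[2/L,L/2]$. Projection onto $\Theta_n$ therefore does not increase the error. ∎

## 4. Proof of Theorem 1

Take the blocks independent and fix $r$. Call a term *negligible* if its $L^2(\mathcal Z_n,W)$ norm is $o_P(n^{-1/2})$. Put
$$B=K_h*\theta-\theta,\quad \delta=K_h*\theta-\tilde\theta,\quad \xi_i=\hat\theta_{r+i,h}-K_h*\theta,\quad \bar\xi=\tfrac12(\xi_1+\xi_2).$$
Then $\Delta_i=\delta+\xi_i$, and $\delta,\xi_1,\xi_2$ are independent. On $\operatorname{supp}w$, for large $n$, we have $K_h*\theta\in\Theta_n$ and
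$$|B|\lesssim h^s,\qquad|\delta|\lesssim1,\qquad E|\delta|^3\lesssim n^{-1/2}\ell^{-1},\qquad E|\xi_i|^2\lesssim\ell^{-1}.\tag{3}$$

On $\Theta_n$, the derivative of $F(y,\cdot)$ of order $k\le3$ is $\lesssim(1+|y|)^k$. Directly from (1),
$$|\hat F-e^{it\varepsilon}|\lesssim(1+|X|)^2\big(h^s+|\delta|+|\xi_1|+|\xi_2|+|\xi_1||\xi_2|\big).\tag{4}$$

Let a tilde denote evaluation at $\tilde\theta$. Rearranging (1) gives
$$\hat F=\big(\tilde F+\tilde F'[\delta]+\tfrac12\tilde F''[\delta,\delta]\big)+\tilde F'[\bar\xi]+\tilde F''[\delta,\bar\xi]+\tfrac12\tilde F''[\xi_1,\xi_2].$$
The first bracket is the second-order Taylor approximation to $F(X,\theta+B)$. With $\dot F=F'(X,\theta(U))$, we obtain
$$\hat F-e^{it\varepsilon}=\dot F[B]+\dot F[\bar\xi]+R_0+R_1[\bar\xi]+\tfrac12\tilde F''[\xi_1,\xi_2].\tag{5}$$
Here $R_0$ and $R_1$ do not involve $\xi_1,\xi_2$, and
$$|R_0|\lesssim(1+|X|)^3(|\delta|^3+h^{2s}),\qquad |R_1|\lesssim(1+|X|)^2(|\delta|+h^s).$$

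**Step 1: centring.** Put $\bar\gamma_{u,n}=\mathbb P[wg]/\mathbb P[w]$ and $G=w(g-\bar\gamma_{u,n})$. Then $\mathbb PG=0$, $|G|\le2$, and
$$\hat D_r=\mathbb P_r[(\hat F-\varphi)G]-\mathbb P_r[w(\hat F-\varphi)]\,\mathbb P_rG/\mathbb P_rw .$$
We show that the last term is negligible. We have $\mathbb P_rw\to1$ in probability, and $E|\mathbb P_rG|^2\lesssim1/n$ by Lemma 2. By (3) and (4),
$$E\sup_{|t|\le k_n}\mathbb P_r[w|\hat F-e^{it\varepsilon}|]\lesssim\ell^{-1/2}.$$
It remains to consider $M=\mathbb P_r[w(e^{it\varepsilon}-\varphi)]$. This is an average of bounded martingale differences, so $E|M|^4\le Cn^{-2}$. Hence
$$E|M\,\mathbb P_rG|^2\le(E|M|^4)^{1/2}(4E|\mathbb P_rG|^2)^{1/2}\lesssim n^{-3/2}.$$

**Step 2: the evaluation block.** By (3) and (4), the mean square of $(\hat F-e^{it\varepsilon})G$ over the other five blocks is $\lesssim w(U)(1+|X|)^4/\ell$. Lemma 2 gives
$$E\big|(\mathbb P_r-\mathbb P)[(\hat F-e^{it\varepsilon})G]\big|^2\lesssim(n\ell)^{-1}.$$
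Up to negligible terms, therefore,
$$\hat D_r=\mathbb P_r[(e^{it\varepsilon}-\varphi)G]+\mathbb P[(\hat F-e^{it\varepsilon})G].\tag{6}$$
We now insert (5) into the second term.

**Step 3: the nonlinear terms.** By (2) and (3), $E\sup_{z\in\mathcal Z_n}|\mathbb P[R_0G]|\lesssim n^{-1/2}\ell^{-1}$.

Each of $\mathbb P[R_1[\xi_1]G]$, $\mathbb P[R_1[\xi_2]G]$ and $\mathbb P[\tilde F''[\xi_1,\xi_2]G]$ has the form $\int H(x)[\xi_i(x)]\,dx$. Here $H(x)$ is a random linear form that is independent of block $r+i$, vanishes off $\operatorname{supp}w$, and satisfies $E|H(x)|^2\lesssim1/\ell$. Since $K$ is even,
$$\int H(x)[\xi_i(x)]\,dx=(\mathbb P_{r+i}-\mathbb P)\big[(K_h*H)(U)[V(X)]\big].\tag{7}$$
By Minkowski's inequality, the summand has mean square $\lesssim1_{I_n}(U)(1+|X|)^4/\ell$ over the other blocks. By Lemma 2, (7) has second moment $\lesssim(n\ell)^{-1}$. All the terms of this step are therefore negligible.

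**Step 4: the linear bias.** Under $H_0$, $\varepsilon_j$ is independent of $(U_j,g_j)$. For a matrix function $\zeta$ we thus have $\mathbb P[\dot F[\zeta(U)]G]=\int H_*(x)[\zeta(x)]\,dx$, where
$$H_*(x)=w(x)(\gamma_u(x)-\bar\gamma_{u,n})f(x)\,E F'(m(x)+\sigma(x)\varepsilon_0,\theta(x)).$$

Put $e=(y-m(x))/\sigma(x)$. At $\theta(x)$ and in direction $V(y)$, the mean $\vartheta_{12}/\vartheta_{11}$ has derivative $\sigma e/f$, and the variance $\det\vartheta/\vartheta_{11}^2$ has derivative $\sigma^2(e^2-1)/f$. Since $\varphi'(t)=iE[\varepsilon_0e^{it\varepsilon_0}]$, the chain rule gives
$$H_*(x)[V(y)]=-w(x)(\gamma_u(x)-\bar\gamma_{u,n})\,\psi_t\Big(\frac{y-m(x)}{\sigma(x)}\Big).\tag{8}$$

Comparing the coefficients of $1,y,y^2$ shows that $\|H_*\|_{C^d(\mathbb R^p)}\lesssim1$. By the definition of $K$, we have $B=-(I-\kappa_h*)^2\theta$. Since $\kappa$ is even,
$$|\mathbb P[\dot F[B]G]|=\Big|\int(H_*-\kappa_h*H_*)[\theta-\kappa_h*\theta]\,dx\Big|\lesssim h^{d+s}.$$
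Here the integrand is supported within $O(h)$ of $\operatorname{supp}w$, a set of polylog volume. By (2), this term is negligible.

**Step 5: the linear stochastic term.** Apply (7) with $H=H_*$. By (8) and the smoothness of $m$ and $\sigma$,
$$(K_h*H_*)(U)[V(X)]=-\Gamma_n(U)\psi_t(\varepsilon)+R_2,\qquad\Gamma_n=K_h*\big(w(\gamma_u-\bar\gamma_{u,n})\big),$$
where $|R_2|\lesssim h^{\min(s,1)}(1+\varepsilon^2)$. By Lemma 2, $(\mathbb P_{r+i}-\mathbb P)R_2$ is negligible.

The functions $\Gamma_n$ are bounded by $2\|K\|_1$. For each $u$ they converge to $\gamma_u-\bar\gamma_u$ at all Lebesgue points of $\gamma_u$. Also $E\psi_t(\varepsilon_0)=0$ and $E|\psi_t(\varepsilon_0)|^2\le Ct^2$. By martingale orthogonality, replacing $\Gamma_n$ with $\gamma_u-\bar\gamma_u$ makes an error whose expected squared norm is at most
$$\frac Cn\int t^2\,E|\Gamma_n(U_0)-\gamma_u(U_0)+\bar\gamma_u|^2\,dW.$$
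This is $o(1/n)$ by dominated convergence. The same argument replaces $G$ by $g-\bar\gamma_u$ in the first term of (6).

**Step 6: conclusion.** Up to negligible terms, we have shown that
$$\hat D_r=\mathbb P_r[(e^{it\varepsilon}-\varphi)(g-\bar\gamma_u)]-\tfrac12(\mathbb P_{r+1}+\mathbb P_{r+2})[\psi_t(\varepsilon)(\gamma_u(U)-\bar\gamma_u)].$$
Averaging over $r$ gives $\|\hat D-1_{\mathcal Z_n}\frac16\sum_r\mathbb P_r\eta\|=o_P(n^{-1/2})$. This statement involves only the blocks, so it also holds under the original law.

The $\eta_j$ are stationary ergodic martingale differences in $\mathbb H$, with $E\|\eta_0\|^2\le C\int(1+t^2)\,dW$. By orthogonality, removing $1_{\mathcal Z_n}$ and restoring the $o(n)$ omitted indices changes the average by $o_P(n^{-1/2})$. This proves the expansion.

The martingale central limit theorem applies to each finite-dimensional projection of $n^{-1/2}\sum_j\eta_j$. The complementary projection has the same second moment as that of $\eta_0$, which can be made arbitrarily small. Hence $n^{-1/2}\sum_j\eta_j\Rightarrow Z$. ∎

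## 5. Proof of Theorem 2

**(a)** By (D), $\varepsilon_0$ has a density, so $|\bar\gamma_u|<1$ for $u\ne0$. Let $t\ne0$ and $u\ne0$. Given $\mathcal F_{-1}$, the equation $\eta_0(t,u)=0$ says that $e^{it\varepsilon_0}$ equals a fixed polynomial in $\varepsilon_0$. This equation has at most countably many solutions. Thus $Z$ is nondegenerate, and $\|Z\|^2$ is a nontrivial weighted sum of independent $\chi_1^2$ variables. Its distribution function is continuous and strictly increasing on $[0,\infty)$.

At any point $x$, the subsampling distribution function has mean $\Pr(T_{\lfloor\sqrt n\rfloor}\le x)$. By (M), its variance is $O(n^{-1/2})$. Theorem 1 now shows that the critical value tends to $c^*$ in probability, and (a) follows.

**(b)** By the ergodic theorem,
$$\log\frac{dQ_n}{dP}=n^{-1/2}\sum_{j=1}^nA_j-\tfrac12EA_0^2+o_P(1).$$
The central limit theorem of Step 6 applies jointly to $(\eta_j,A_j)$. Le Cam's first and third lemmas give contiguity and $\sqrt n\hat D\Rightarrow Z+E[A_0\eta_0]$ under $Q_n$. By contiguity, the critical value still tends to $c^*$.

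**(c)** Since $\beta(k)\to0$, we may again take the blocks independent. Split $V(X_j)$ according to whether its norm exceeds $\ell^{1/4}$.

The covariance bounds in Lemma 3 apply directly to the bounded part, with an extra factor $\ell^{1/2}$. Its kernel average therefore has variance $\lesssim\ell^{1/2}/(nb^p)\le\ell^{-1/2}$. The kernel average of the other part has first absolute moment $\lesssim\ell^{-(\lambda-2)/8}$. Hence $E|\xi_i|+E|\delta|\lesssim\ell^{-c}$ for some $c>0$.

Inequality (4) does not use $H_0$. It gives $E\sup_{|t|\le k_n}\mathbb P_r[w|\hat F-e^{it\varepsilon}|]\to0$. With $e^{it\varepsilon}$ in place of $\hat F$, $\hat D_r$ is bounded by 2 and converges pointwise in probability to $D$, by the ergodic theorem. Thus $\|\hat D-D\|\to0$ in probability.

Applying this to the subsamples shows that the critical value is $O_P(\sqrt n)$. Since $T_n/n\to\|D\|^2$, the test is consistent when $\|D\|>0$. ∎

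## 6. Proof of Theorem 3

### Part (a): the level

Take a law in $\mathcal N_s$ and choose $s'\in(p/4,\min(s,p))$. Given $\mathcal F_{j-p-1}$, with $U_{j-p}=y$, the vector $U_j$ has density
$$\Pi(x\mid y)=\prod_{i=1}^p\frac1{\sigma(x^{(i)})}\,q\Big(\frac{x_i-m(x^{(i)})}{\sigma(x^{(i)})}\Big),\qquad x^{(i)}=(x_{i+1},\dots,x_p,y_1,\dots,y_i).$$
Uniformly in $y$, this density:

* is bounded above, and is bounded below by a positive constant on the unit cube;
* is at least $C^{-1}\exp(-Ca_n^2)=C^{-1}(\log n)^{-C}$ on $I_n$;
* has $C^{s'}(I_n)$ norm $O(a_n^C)$.

The first property is Doeblin's condition, so mixing is geometric. Further, $f_k\le(\sup\Pi)^2$ for $k\ge p$, and $f(x)=E\,\Pi(x\mid U_{-p})$. Padding $u$ with zeros if necessary,
$$\gamma_u(x)f(x)=e^{i\sum_{\nu\le p}u_\nu x_\nu}\,E\big[e^{i\sum_{\nu>p}u_\nu X_{-\nu}}\,\Pi(x\mid U_{-p})\big].$$
These formulas give (D), (S$_{s'}$) and (G$_{s'}$). Since $2s'>p/2$, Theorems 1 and 2(a,b) apply.

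### Part (a): the power

From now on $q$ is logistic. Every ratio $q^{(k)}/q$ is bounded, and $q(e+y)\le Cq(e)$ for $|y|\le1$.

Integration by parts gives $E[A_0\eta_0]=c\mu_m$, where
$$\mu_m(t,u)=-t\big(t\varphi(t)+\varphi'(t)\big)\,E_{P_m}\big[v(U_0)^2(g_0(u)-\bar\gamma_u)\big].$$
The factor in $t$ is real analytic. It is not identically zero, because $q$ is not Gaussian.

We claim that $\inf_{m\in\mathcal M}\|\mu_m\|>0$. Suppose instead that $\|\mu_m\|\to0$ along a sequence. Let $W$ have a positive density on component $k$. The laws of $(X_{-1},\dots,X_{-\max(k,p)})$ under $P_m$, $m\in\mathcal M$, are tight and have densities bounded below by one positive function. Pass to a weak limit, which inherits this lower bound.

By Fatou's lemma and continuity in $u$, the covariance in the formula for $\mu_m$ vanishes under the limit law for all $u\in\mathbb R^k$. Hence $E[v(U_0)^2\mid X_{-1}]$ equals the positive constant $Ev(U_0)^2$. But it is zero on $\{X_{-1}\notin[0,1]\}$, an event of positive probability. This contradiction proves the claim.

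The quantities $E\|Z\|^2$ and $c^*\le E\|Z\|^2/\alpha_0$ are bounded uniformly in $m$. Theorem 2(b) now gives $\operatorname{Pow}(\Phi,c)\to1$.

### Part (b)

Let $\mathrm{TV}_n$ denote total variation distance between laws of $(X_1,\dots,X_n)$.

If $m,m'$ are bounded by 1, their $p$-step kernels differ by at most $C\|m-m'\|_\infty$. By Doeblin's condition, these kernels contract total variation by a common factor less than one. The stationary laws of $U_1$ therefore differ by at most $C\|m-m'\|_\infty$, and
$$\mathrm{TV}_n(P_m,P_{m'})\le Cn\|m-m'\|_\infty.\tag{9}$$

Fix $m\in\mathcal M$, $c>0$ and $\lambda\in(0,1)$. Put
$$b=(\lambda/n)^{1/p},\qquad\tau=(2c)^{1/2}n^{-1/4}.$$
Choose a smooth $\chi$ supported in $[-1,1]^p$ with $\sum_{i\in\mathbb Z^p}\chi(x-i)^2=1$. Consider the $O(b^{-p})$ cubes $C_i=b(i+[-1,1]^p)$ that meet $[0,1]^p$. Each point lies in at most $3^p$ of them. For signs $\omega_i=\pm1$ indexed by these cubes, let
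$$S_\omega(x)=\sum_i\omega_i\chi(x/b-i),\qquad m_\omega=m+\tau vS_\omega .$$

**Lemma 4.** Averaging uniformly over $\omega$,
$$\limsup_n\mathrm{TV}_n\big(\operatorname{avg}_\omega P_{m_\omega},\,Q_{n,m,c}\big)\le Cc\sqrt\lambda,$$
with $C$ independent of $m,c,\lambda$.

*Proof.* Let $P^\omega$ follow $P_m$ up to time $0$ and use the mean function $m_\omega$ afterwards. By the bound on stationary laws, $\mathrm{TV}_n(P^\omega,P_{m_\omega})\le C\tau$. So it suffices to compare $\bar P=\operatorname{avg}_\omega P^\omega$ with $Q=Q_{n,m,c}$ on $\mathcal F_n$. These laws agree on $\mathcal F_0$.

Regard $\omega$ as random, and let $E_j$ be posterior expectation given $\mathcal F_{j-1}$. Write $v$ and $S$ for $v(U_j)$ and $S_\omega(U_j)$. Under $\bar P$, the conditional density of $X_j-m(U_j)$ is
$$E_jq(\cdot-\tau vS)=q-\tau v(E_jS)q'+\tfrac12\tau^2v^2(E_jS^2)q''+O(\tau^3)q .$$
Under $Q$ it is $q+\frac12\tau^2v^2q''$, which is at least $q/2$ for large $n$. The chain rule and the bound $\mathrm{KL}\le\chi^2$ give
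$$\mathrm{KL}(\bar P\|Q)\le C\tau^2\sum_{j=1}^nE_{\bar P}\Big[v^2\big\{(E_jS)^2+(E_jS^2-1)^2\big\}\Big]+Cn\tau^6.\tag{10}$$

Let $\omega^i$ be $\omega$ with sign $i$ flipped. Let $\Lambda^i_l=\log(dP^\omega/dP^{\omega^i})$ on $\mathcal F_l$, so that $\Lambda_l^i=0$ for $l\le0$. Let $\pi_j$ be the posterior law of $\omega$ given $\mathcal F_{j-1}$. If $\zeta=\omega_i$, or $\zeta=\omega_i\omega_{i'}$ with $i'\ne i$, then flipping sign $i$ negates $\zeta$. Hence
$$|E_j\zeta|\le\sum_\omega\big(\pi_j(\omega)-\pi_j(\omega^i)\big)_+=E_j\big(1-e^{-\Lambda^i_{j-1}}\big)_+\le E_j|\Lambda^i_{j-1}| .$$
Where $v\ne0$, both $S$ and $S^2-1$ are combinations of boundedly many such $\zeta$, with bounded coefficients and with $U_j\in C_i$. By Jensen's inequality, the $j$th expectation in (10) is at most
$$C\operatorname{avg}_\omega\sum_iE_{P^\omega}\big[1\{U_j\in C_i\}(\Lambda^i_{j-1})^2\big].\tag{11}$$

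Under $P^\omega$, each $X_l$ has conditional density at most $\sup q$. So
$$P^\omega(U_l\in C_i\mid\mathcal F_{l-p-1})\le Cb^p.\tag{12}$$
The number $N_i$ of visits of $U_1,\dots,U_n$ to $C_i$ therefore satisfies $EN_i+EN_i^2\le C\lambda$.

The $l$th increment of $\Lambda^i$ is at most $C\tau1\{U_l\in C_i\}$ in absolute value. Its conditional mean is a Kullback–Leibler divergence between two shifts of $q$, and is at most $C\tau^21\{U_l\in C_i\}$. The martingale decomposition gives
$$E(\Lambda_l^i)^2\le C\tau^2EN_i+C\tau^4EN_i^2\le C\tau^2\lambda\qquad(l\le n).$$

Split $\Lambda^i_{j-1}$ into $\Lambda^i_{j-p-1}$ and the last $p$ increments. By (12), the first part contributes at most $C\tau^2\lambda$ to (11).

The last $p$ increments contribute only if $U_j$ and some $U_l$ with $j-p\le l<j$ lie in the same cube. This forces $|X_{j-1}-X_{l-1}|\le2b$, an event of probability at most $Cb$. Since the cubes have bounded overlap, this contribution is at most $C\tau^2b$.

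Consequently
$$\mathrm{KL}(\bar P\|Q)\le Cn\tau^4(\lambda+b)+Cn\tau^6\le Cc^2\lambda+o(1).$$
Pinsker's inequality completes the proof. ∎

We now construct one fixed null law at which the level fails. Suppose that $\operatorname{Pow}(\Phi,c)>\alpha_0+2\rho$ for some $c,\rho>0$. Fix $\lambda$ so that the bound in Lemma 4 is less than $\rho$.

Start with $m_0=0$, $n_0=1$ and $b_0=1$. Given $m_{k-1}\in\mathcal M$, there are arbitrarily large $n$ with $E_{Q_{n,m_{k-1},c}}\Phi_n>\alpha_0+2\rho$. By Lemma 4, we can choose such an $n=n_k$, and signs $\omega$, so that
$$E_{P_{m_k}}\Phi_{n_k}>\alpha_0+\rho,\qquad\text{where } m_k=m_{k-1}+r_k,\quad r_k=\tau_kvS_\omega .$$
Here $b_k,\tau_k$ are the values of $b,\tau$ at $n_k$. Take $n_k>n_{k-1}$ so large that $b_k\le b_{k-1}/2$ and $\|r_k\|_\infty\le4^{-k}/n_{k-1}$. Then $m_k\in\mathcal M$, and the induction continues.

Let $m_\infty=\sum_kr_k$. Then $n_k\|m_\infty-m_k\|_\infty\to0$, so (9) gives
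$$\limsup_nE_{P_{m_\infty}}\Phi_n\ge\alpha_0+\rho.\tag{13}$$

It remains to check smoothness. Since $\tau_k$ is a fixed multiple of $b_k^{p/4}$, the derivatives of $r_k$ of order $i\le p$ are $O(b_k^{p/4-i})$, uniformly in $k$. The $p$th difference of $m_\infty$ with step $y$ is therefore at most
$$C\sum_kb_k^{p/4}\min\{1,(|y|/b_k)^p\}\le C'|y|^{p/4},$$
because the $b_k$ decrease at least geometrically. Thus $m_\infty\in\mathcal C^{p/4}$ and $P_{m_\infty}\in\mathcal N_{p/4}$. Now (13) contradicts the assumed level of $\Phi$. ∎
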